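\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bn}{\overline\nabla}
\newcommand{\bd}{\overline d}
\newcommand{\bde}{\overline\delta}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}

\begin{document}

\title[A short proof of a sharp eigenvalue estimate]{A short proof of a sharp Hodge Laplacian eigenvalue estimate for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C24, 58J50}
\keywords{Hodge Laplacian, differential forms, Bochner formula, rigidity.}

\begin{abstract}
We give a short proof of Kwong's lower bound for the first Hodge Laplacian eigenvalue on exact forms on the boundary of a Riemannian manifold, including all the statements on equality. The computations come from one triangular $2\times2$ matrix, that of the exterior derivative near the boundary.
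\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the following theorem of Kwong \cite[Theorems 1.1 and 2.3]{kwong}. It extends estimates of Xia \cite{xia} and Raulot-Savo \cite{rs}.

\begin{theorem}\label{thm: intro}
Let $(N^n,g)$ be a compact connected orientable Riemannian manifold with boundary $\Sigma$, and let $1\le r\le n-1$. Assume that one of the Bochner curvatures $W^r$, $W^{n-r}$ is at least $k\ge0$, and that $s_q\ge0$ for $q=\min\{r,n-r\}$. Then
\begin{equation}\label{ineq: main}
2\lambda_{1,r}'=2\lambda_{1,r-1}''\ge k+s_rs_{n-r}+\sqrt{(s_rs_{n-r})^2+2s_rs_{n-r}k}.
\end{equation}
In case of equality, $k=0$, every $r$-curvature of $\Sigma$ equals $s_r>0$, and every $(n-r)$-curvature equals $s_{n-r}>0$. If $\Ric\ge0$, which is automatic for $r=1$ and $r=n-1$, then equality holds exactly when $N$ is isometric to a Euclidean ball.
\end{theorem}

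Here an $m$-curvature is a sum of $m$ of the $n-1$ principal curvatures at a point, and $s_m$ is the least $m$-curvature on $\Sigma$. The numbers $\lambda'_{1,r}$ and $\lambda''_{1,r}$ are the first eigenvalues of the Hodge Laplacian on exact and on co-exact $r$-forms of $\Sigma$.

The proofs in \cite{rs} and \cite{kwong} follow Choi-Wang \cite{cw} and Xia \cite{xia}: extend an eigenform harmonically and integrate the Bochner formula. We keep this starting point. Those proofs then rely on the Reilly formula for differential forms \cite[Theorem 3]{rs}, on the rigidity theorem of Ros \cite{ros}, and on the spectrum of the sphere \cite{gm}. Later extensions such as \cite{ghr} and \cite{chs} also rest on Reilly formulas for forms.

We assume none of these three results. Near $\Sigma$, Cartan's formula writes the exterior derivative as a triangular $2\times2$ matrix. This matrix and its transpose give all the boundary terms, with no Hodge star or Gauss-Weingarten computation. The estimate then becomes a single identity \eqref{eq: squares} with nonnegative terms. There is no separate case $s_{n-r}=0$, no root of a quadratic to exclude, and no need for an explicit formula for $W^r$.

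The same matrix gives the constancy of the $r$-curvatures, where the argument of \cite{kwong} needs a supplement. There the constancy is read off from equality in the Reilly formula. That equality only says that two particular forms lie in the lowest eigenspaces of two boundary operators, and by Example \ref{eg: CH} this does not force the other eigenvalues to agree. We apply the Bochner formula once more, to the \emph{reflection} of the extended form. The closest earlier argument that we know is that of El Chami-Habib-Makhoul-Nakad \cite[Section 4]{ehmn}, for convex foliated boundaries. They also test $W^r\ge0$ on the two parts of a parallel form, and evaluate the result by a long computation with the Codazzi equation. Here a commutator replaces that computation, and convexity is not needed.

Several ingredients are not new. The matrices of Lemma \ref{lem: matrix} are standard (see e.g. \cite[Section 2.1]{jw}), and the equations \eqref{eq: CR} are contained in \cite[Lemma 18]{rs}. The ratio of area to volume in Step 2 and the eigenform in Step 4 come from \cite{rs}. Step 5 is the argument of Reilly \cite{reilly} and Ros \cite{ros}, in the easy case of constant mean curvature.

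Section \ref{sec: eigenv} contains the whole proof. Section \ref{sec: special}, which the proof does not use, looks at two examples. The second shows that the hypothesis $\Ric\ge0$ cannot be dropped in general.

\section{Eigenvalue estimates}\label{sec: eigenv}

We begin with notation. The operators $\bn$, $\bd$, $\bde$ are those of $N$. We write $\square=\bd\,\bde+\bde\,\bd$, and $\overline\Delta=\operatorname{div}\bn$ on functions. Vectors are identified with $1$-forms.

Near $\Sigma$, extend the outward unit normal $\nu$ as the gradient of the signed distance. Put $S=\bn\nu$ and $H=\operatorname{tr}S=\operatorname{div}\nu$, and let $d$, $\delta$ be the exterior derivative and the codifferential of the level sets. Every form is uniquely $\alpha+\nu\wedge\beta$ with $\alpha$, $\beta$ tangential, that is, annihilated by $\iota_\nu$. We write it as $(\alpha,\beta)$. Since $\bn_\nu\nu=0$, the operator $\bn_\nu$ acts on the two components separately.

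Let $S$ act on tangential forms as a derivation. If $e_1,\dots,e_{n-1}$ are orthonormal principal directions with curvatures $\kappa_i$, then $S$ multiplies the monomial $e_I$ by $\sum_{i\in I}\kappa_i$, and $H-S$ multiplies it by $\sum_{i\notin I}\kappa_i$. Put
$$a=s_r,\qquad b=s_{n-r},\qquad \lambda=\lambda'_{1,r}.$$
Then, on $\Sigma$,
\begin{equation}\label{ineq: S}
S\ge a\ \text{ on $r$-forms},\qquad H-S\ge b\ \text{ on $(r-1)$-forms}.
\end{equation}
Since $s_m/m$ is nondecreasing in $m$, the hypothesis $s_q\ge0$ gives $a,b\ge0$. The Hodge star commutes with $\bn$ and $\square$, so it conjugates $W^r$ to $W^{n-r}$. Hence both are at least $k$. Also $\lambda=\lambda''_{1,r-1}>0$, because $d$ maps co-exact $(r-1)$-eigenforms bijectively to exact $r$-eigenforms with the same eigenvalue.

We use two classical facts. The first is the Bochner formula $\square=\bn^*\bn+W^r$ on $r$-forms, with $W^1=\Ric$ (see \cite{petersen}). It gives
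\begin{equation}\label{eq: bochner}
\tfrac12\overline\Delta|\eta|^2=|\bn\eta|^2+\langle W^r\eta,\eta\rangle-\langle\square\eta,\eta\rangle .
\end{equation}
The second is the solvability of the Dirichlet problem, for the scalar Poisson equation and for forms \cite[Theorem 2, p.~148]{ds}: every smooth $(r-1)$-form on $\Sigma$ is the pull-back of a smooth form $\psi$ on $N$ with $\bde\,\bd\psi=0$.

\begin{lemma}\label{lem: matrix}
Let $L=\bn_\nu+S$ and $L^*=-\bn_\nu+S-H$. Near $\Sigma$,
\begin{equation}\label{eq: matrix}
\bd=\begin{pmatrix}d&0\\ L&-d\end{pmatrix},\qquad
\bde=\begin{pmatrix}\delta&L^*\\ 0&-\delta\end{pmatrix}.
\end{equation}
In particular, a closed and co-closed form $(\alpha,\beta)$ satisfies
\begin{equation}\label{eq: CR}
\bn_\nu\alpha=d\beta-S\alpha,\qquad \bn_\nu\beta=\delta\alpha-(H-S)\beta .
\end{equation}
The upper right entry of $\square$ is $B=dT-Td$, where $T=2S-H$, and its lower left entry is $B^*=T\delta-\delta T$.
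\end{lemma}

\begin{proof}
The operator $L$ is the Lie derivative along $\nu$. For tangential $\alpha$, Cartan's formula gives $\iota_\nu\bd\alpha=L\alpha$. Together with $\bd\nu=0$, this is the first matrix. The second is its formal adjoint, as the adjoint of $\bn_\nu$ is $-\bn_\nu-H$. The equations \eqref{eq: CR} say that $L\alpha=d\beta$ and $\delta\alpha+L^*\beta=0$.

By \eqref{eq: matrix}, the upper right entry of $\square$ is $dL^*-L^*d$. This equals $B$, because $L^*=T-L$ and the Lie derivative $L$ commutes with $d$. The lower left entry is its adjoint.
\end{proof}

The next statement implies Theorem \ref{thm: intro}. Recall that $W^1=\Ric$, so that $\Ric\ge0$ when $r=1$ or $r=n-1$.

\begin{theorem}\label{thm: main}
Under the hypotheses of Theorem \ref{thm: intro}, the inequality \eqref{ineq: main} holds. It is an equality if and only if $k=0$, all principal curvatures of $\Sigma$ equal one constant $c>0$, and $N$ has a nonzero parallel $r$-form. When $\Ric\ge0$, this happens if and only if $N$ is isometric to a Euclidean ball.
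\end{theorem}

\begin{proof}
\emph{Step 1. The inequality.}
Choose an $(r-1)$-form $\phi\ne0$ on $\Sigma$ with $\delta d\phi=\lambda\phi$. Extend it to $\psi$ with $\bde\,\bd\psi=0$. The form $\omega=\bd\psi=(\alpha,\beta)$ is closed and co-closed, and $\alpha=d\phi\not\equiv0$ on $\Sigma$. Thus $\delta\alpha=\lambda\phi$, and Green's formula gives
\begin{equation}\label{eq: green}
\int_\Sigma|\alpha|^2=\lambda\int_\Sigma|\phi|^2,\qquad
E:=\int_N|\omega|^2=\int_\Sigma\langle\phi,\beta\rangle>0 .
\end{equation}
Integrate \eqref{eq: bochner} for $\omega$ and insert \eqref{eq: CR}. Since $\int_\Sigma\langle d\beta,\alpha\rangle=\int_\Sigma\langle\beta,\delta\alpha\rangle=\lambda E$,
\begin{align*}
\int_N\big(|\bn\omega|^2+\langle W^r\omega,\omega\rangle\big)
&=\int_\Sigma\langle\bn_\nu\omega,\omega\rangle\\
&=2\lambda E-\int_\Sigma\big(\langle S\alpha,\alpha\rangle+\langle(H-S)\beta,\beta\rangle\big).
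\end{align*}
By \eqref{eq: green}, this can be written as
\begin{equation}\label{eq: squares}
\begin{split}
\big(2\lambda-k-2\sqrt{ab\lambda}\big)E
={}&\int_N\big(|\bn\omega|^2+\langle(W^r-k)\omega,\omega\rangle\big)
+\int_\Sigma\big|\sqrt{a\lambda}\,\phi-\sqrt b\,\beta\big|^2\\
&+\int_\Sigma\big(\langle(S-a)\alpha,\alpha\rangle+\langle(H-S-b)\beta,\beta\rangle\big).
\end{split}
\end{equation}
All five terms on the right are nonnegative, so $2\sqrt\lambda-k/\sqrt\lambda\ge2\sqrt{ab}$. The left side of this inequality is strictly increasing in $\lambda>0$. Hence it is equivalent to $2\sqrt\lambda\ge\sqrt{ab}+\sqrt{ab+2k}$, and squaring gives \eqref{ineq: main}. Equality holds exactly when all five terms vanish.

\smallskip
\emph{Step 2. First consequences of equality.}
Suppose that equality holds. Then $\omega$ is parallel, and we normalize it by $|\omega|=1$. Now \eqref{eq: bochner} gives $\langle W^r\omega,\omega\rangle=0$. So $k=0$ and $\lambda=ab$, and in particular $a,b>0$. The vanishing of the boundary terms gives $\beta=a\phi$, and therefore, on $\Sigma$,
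\begin{equation}\label{eq: relations}
S\alpha=a\alpha,\quad (H-S)\beta=b\beta,\quad d\beta=a\alpha,\quad \delta\alpha=b\beta .
\end{equation}
By \eqref{eq: green}, the volume of $N$ is $V=E=a\int_\Sigma|\phi|^2$. Hence
\begin{equation}\label{eq: area}
\int_\Sigma|\alpha|^2=bV,\qquad \int_\Sigma|\beta|^2=aV,\qquad \mathrm{Area}(\Sigma)=(a+b)V .
\end{equation}

\smallskip
\emph{Step 3. The principal curvatures.}
Still assuming equality, consider near $\Sigma$ the reflected form
$$\sigma=(\alpha,-\beta)=\omega-2\nu\wedge\iota_\nu\omega .$$
Since $|\sigma|=1$ and $W^r\ge0$, formula \eqref{eq: bochner} gives $|\bn\sigma|^2\le\langle\square\sigma,\sigma\rangle$. We compute both sides on $\Sigma$.

As $\omega$ is parallel, $\bn_{e_i}\sigma=-2\kappa_i(e_i\wedge\beta,\ \iota_{e_i}\alpha)$. Expanding $\alpha$ and $\beta$ in monomials,
$$\tfrac14|\bn\sigma|^2\ge\sum_I\alpha_I^2\sum_{i\in I}\kappa_i^2+\sum_J\beta_J^2\sum_{i\notin J}\kappa_i^2
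\ge\frac{a^2}{r}|\alpha|^2+\frac{b^2}{n-r}|\beta|^2 .$$
The last step is the Cauchy-Schwarz inequality: any $r$ of the $\kappa_i$ have sum at least $a$, and any $n-r$ of them have sum at least $b$.

As $\square\omega=0$, the diagonal entries of $\square$ can be eliminated, which leaves $\square\sigma=(-2B\beta,\,2B^*\alpha)$. Integrating by parts on $\Sigma$ and using \eqref{eq: relations},
\begin{align*}
\tfrac14\int_\Sigma\langle\square\sigma,\sigma\rangle=-\int_\Sigma\langle B\beta,\alpha\rangle
&=\int_\Sigma\big(\langle d\beta,T\alpha\rangle-\langle T\beta,\delta\alpha\rangle\big)\\
&=\int_\Sigma\big(a(2a-H)|\alpha|^2+b(2b-H)|\beta|^2\big).
\end{align*}
Comparing the two sides and using \eqref{eq: area}, we obtain
\begin{equation}\label{ineq: H}
\int_\Sigma H\big(a|\alpha|^2+b|\beta|^2\big)\le abV\Big((2r-1)\frac ar+\big(2(n-r)-1\big)\frac b{n-r}\Big).
\end{equation}

Let $c=\max\{\frac ar,\frac b{n-r}\}>0$. The right side of \eqref{ineq: H} is at most $2(n-1)c\,abV$. The left side is at least this number, because $H\ge s_{n-1}\ge(n-1)c$. So equality holds throughout. As $a|\alpha|^2+b|\beta|^2>0$ everywhere, we get
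$$H\equiv(n-1)c,\qquad a=rc,\qquad b=(n-r)c .$$
If $n=2$, this says $\kappa_1\equiv c$. If $n\ge3$, then $q<n-1$. At each point the $q$ smallest $\kappa_i$ have average at least $c$, which is the average of all the $\kappa_i$. Hence every $\kappa_i$ equals $c$.

\smallskip
\emph{Step 4. The converse.}
Suppose that $k=0$, that every $\kappa_i$ equals $c>0$, and that $(\alpha,\beta)$ is a nonzero parallel $r$-form. Then \eqref{eq: CR} reads $d\beta=a\alpha$, $\delta\alpha=b\beta$ on $\Sigma$, with $a=rc$ and $b=(n-r)c$. Thus $\alpha$ is exact, it is not identically zero (otherwise $\beta$ would vanish too), and $d\delta\alpha=ab\,\alpha$. So $\lambda\le ab$, and equality holds in \eqref{ineq: main}. This applies to a Euclidean ball, where $W^r=0$ and $dx^1\wedge\dots\wedge dx^r$ is parallel.

\smallskip
\emph{Step 5. The ball.}
Suppose that equality holds and $\Ric\ge0$. Rescale so that $c=1$. Then $H=n-1$, and $\mathrm{Area}(\Sigma)=nV$ by \eqref{eq: area}. Solve $\overline\Delta f=n$ with $f|_\Sigma=0$, and put $u=\partial f/\partial\nu$. Then $\int_\Sigma u=nV=\int_\Sigma1$, and $\bn^2f(\nu,\nu)=n-(n-1)u$ on $\Sigma$. Integrating \eqref{eq: bochner} for $\eta=\bd f$ gives
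\begin{align*}
\int_N|\bn^2f-g|^2=\int_N|\bn^2f|^2-nV
&\le\int_\Sigma u\big(n-(n-1)u\big)-nV\\
&=-(n-1)\int_\Sigma(u-1)^2 .
\end{align*}
Hence $\bn^2f=g$, and $\bn f=\nu$ on $\Sigma$.

The flow $\Phi_t:N\to N$ of $-\bn f$ therefore exists for all $t\ge0$, and $\Phi_t^*g=e^{-2t}g$. So the curvature tensor satisfies $|\overline R|=e^{-2t}|\overline R|\circ\Phi_t\to0$, and $N$ is flat. A minimum point $o$ of $f$ is interior and is fixed by the flow. In Euclidean coordinates $x$ centered at $o$, we have $\bn f=x$. For large $t$ the compact domain $\Phi_t(N)$ lies in this chart. Its boundary lies on the sphere $|x|=e^{-t}$, since $|\bn f|\circ\Phi_t=e^{-t}|\bn f|$. Thus $\Phi_t(N)$ is the ball of radius $e^{-t}$, and $N$ is isometric to the unit ball.
\end{proof}

\section{Some special cases}\label{sec: special}

We look at two K\"ahler domains with $n=4$ and $r=2$. In both, the K\"ahler form $\omega=(\alpha,\beta)$ is parallel. The first explains why Step 3 has to use the curvature hypothesis again.

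\begin{example}\label{eg: CH}
Take a geodesic ball of radius $\rho$ in the complex hyperbolic plane of holomorphic curvature $-4$. The principal curvatures of its boundary are $\coth\rho$, twice, on the complex tangent line, and $2\coth2\rho>\coth\rho$ in the direction $J\nu$. So $a=b=2\coth\rho$. Here $\alpha$ is the area form of the complex tangent line and $\beta=J\nu$. Thus $S\alpha=a\alpha$ and $(H-S)\beta=b\beta$, and by \eqref{eq: CR} all four relations \eqref{eq: relations} hold. Yet the $2$-curvatures are not all equal. The hypothesis that fails is $W^2\ge0$.
\end{example}

The second is a case of equality which is not flat.

\begin{example}
Let $\eta_1,\eta_2,\eta_3$ be the standard orthonormal coframe of $\mathbb S^3$, with $d\eta_3=2\eta_1\wedge\eta_2$. On the ball $\{\rho\le1\}$ of $\mathbb R^4$, consider the smooth metric
$$g=h^{-1}d\rho^2+\rho^2(\eta_1^2+\eta_2^2+h\,\eta_3^2),\qquad h=1-\rho^2+\tfrac12\rho^4 .$$
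It is K\"ahler, with form $\frac12\bd(\rho^2\eta_3)$, and is one of the known rotationally symmetric Bochner-K\"ahler metrics (see \cite{bryant}). Indeed, the sectional curvatures of the radial complex line, of the complex line orthogonal to it, and of a plane meeting both lines are
$$K_1=-\frac{h''}2-\frac{3h'}{2\rho},\qquad K_2=\frac{4(1-h)}{\rho^2},\qquad K_3=-\frac{h'}{2\rho}.$$
The anti-self-dual Weyl tensor is a multiple of $K_1+K_2-8K_3=0$, and the scalar curvature is $\tau=2(K_1+K_2+4K_3)=24(1-\rho^2)$. On a self-dual K\"ahler surface the eigenvalues of $W^2$ are $0$, $\tau/2$ and $\tau/3$. So $W^2\ge0$.

The principal curvatures of the sphere of radius $\rho$ are $\sqrt h/\rho$, twice, and $\sqrt h/\rho+h'/(2\sqrt h)$. At $\rho=1$ they all equal $1/\sqrt2$. By Theorem \ref{thm: main}, equality holds in \eqref{ineq: main} with $k=0$, although $g$ is not flat.
\end{example}

\end{document}
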